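\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\SL{{\rm SL}(2,\R)}
\def\B{\mathcal{B}}
\def\mB{m_{\rm B}}
\def\tr{{\rm tr}\,}

\begin{document}
\title[Bartnik's Minimization Problem in $2+1$ Dimensions]{Bartnik's Mass Minimization Problem in $(2+1)$-Dimensional Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve Bartnik's static minimization problem in $2+1$ dimensions with negative cosmological constant. The outer-minimizing Bartnik mass of any closed curve with positive geodesic curvature is given explicitly by the monodromy of a periodic $2\times2$ linear system. When finite, it is attained by a unique extension, which is static and vacuum. Without time symmetry, we show that vacuum extensions still minimize the mass below the black hole threshold, and that they fail to do so for round circles just outside the ergoregion of every rotating, non-extremal BTZ black hole.
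\end{abstract}

\maketitle

\section{Introduction}

In 1989, Bartnik defined the mass of a bounded region as the infimum of the total masses of its admissible extensions (\cite{B1}). He conjectured that the infimum is attained by a stationary vacuum extension, which is static in the time-symmetric case (\cite{B1,B2}). Much is known about minimizers when they exist (see, for instance, \cite{AJ,Co,HH,HL}). However, in three space dimensions they need not exist (\cite{AJ,MaS}), and for general boundary data only estimates of the mass are available (see the survey \cite{Mc}).

The same problem can be posed with a negative cosmological constant (\cite{CCM}). It is then also meaningful in $2+1$ dimensions, where the role of the Kerr family is played by the Ba\~nados-Teitelboim-Zanelli (BTZ) black holes (\cite{BTZ}). The total mass in this dimension has been studied in \cite{CCQW,CW}, and spinorial quasi-local charges in \cite{MRS}. He, Wu and Xie (\cite{HWX}) introduced the time-symmetric Bartnik mass of a closed curve of length $L$ and geodesic curvature $\kappa>0$, and estimated it from above. In our normalization, the best bound contained in their argument is
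\begin{equation}\label{HWX}
\frac{1}{4\pi^2}\left(L^2-\Big(\int_0^L\kappa\,ds\Big)^2\right).
\end{equation}
To our knowledge, the value of this mass and the existence of minimizers have remained open.

In this paper we settle both questions for outer-minimizing extensions, and we also study the problem without time symmetry. Section 2 contains the definitions and a classical result on Hill's equation. In Section 3 we attach two monodromies, and hence two numbers $m^\pm$, to a closed spacelike curve. We show that the dominant energy condition makes the monodromies monotone as the curve moves outwards (Proposition \ref{monotone}), and that their limits determine the total mass (Proposition \ref{limit}).

In Section 4 we construct an admissible vacuum extension of mass $(m^++m^-)/2$ for every untrapped curve. In Theorem \ref{below} we prove that it is a minimizer whenever $m^\pm\le0$, that is, below the black hole threshold.

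Section 5 contains the main result, Theorem \ref{static}. It states that the time-symmetric Bartnik mass always equals $m=m^+=m^-$. When finite, this is the unique number $m\ge-1$ such that
$$2\cosh\left(\pi\sqrt{m}\right)=\tr F(L),\qquad F'=\frac12\begin{pmatrix}1&-\kappa\\ \kappa&-1\end{pmatrix}F,\qquad F(0)={\rm Id},$$
and there is exactly one minimizer, which is static and vacuum. No symmetry or smallness is assumed. In particular, the bound \eqref{HWX} is strict for every nonconstant $\kappa$ (Corollary \ref{strict}).

Finally, in Section 6 we show that the stationary version of the conjecture is false in general. For round circles slightly outside the ergoregion of a rotating BTZ black hole, a non-uniform layer of matter lowers the mass below that of every vacuum extension (Theorem \ref{rotating}).

\section{The Bartnik Mass}

In this section we will define the extensions and their mass (Subsection 2.1) and recall how the mass is read off from Hill's equation (Subsection 2.2). All data are smooth, and the cosmological constant is $-1$.

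\subsection{Initial Data and Extensions}

An \emph{initial data set} is a Riemannian surface $(X,g)$ with a symmetric $2$-tensor $k$. If $K$ is the Gauss curvature, the energy and momentum densities are
$$\rho=K+1+\det k,\qquad J={\rm div}\,k-d\,\tr k.$$
The \emph{dominant energy condition} is $\rho\ge|J|$. The data are \emph{vacuum} if $\rho=0$ and $J=0$, and \emph{time-symmetric} if $k=0$. In the latter case the energy condition is $K\ge-1$.

Given a closed curve of length $L$, with unit tangent $T$ and outward unit normal $\nu$, consider the following functions of the arc length $s$:
$$\kappa=g(\nabla_T\nu,T),\qquad \tau=k(T,T),\qquad \alpha=k(T,\nu).$$
We call $\B=(L,\kappa,\tau,\alpha)$ the \emph{Bartnik data} of the curve. They are \emph{untrapped} if $\kappa>|\tau|$.

Let $X=[0,\infty)\times\mathbb{S}^1$, with coordinates $(r,\varphi)$. Denote the coordinate circles by $\Sigma_r$ and their length element by $h\,d\varphi$. The fields $T$ and $\nu$ point towards increasing $\varphi$ and $r$, respectively.

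\begin{defn}
An \emph{extension} of $\B$ is a complete initial data set on $X$ which satisfies the dominant energy condition, induces $\B$ on $\Sigma_0$, and is asymptotically anti-de Sitter in the following sense. There are a function $R=R(r)\to\infty$ and smooth functions $a,j,p$ of $\varphi$ such that, uniformly as $r\to\infty$,
\begin{equation}\label{asymptotics}
h/R\to1,\qquad 2R^2(1-\kappa)\to a,\qquad 2R^2\alpha\to j,\qquad R\,\tau\to p.
\end{equation}
The extension is \emph{admissible} if $\Sigma_0$ is outer-minimizing, that is, if every simple closed curve homotopic to $\Sigma_0$ has length at least $L$.
\end{defn}

This notion of admissibility is due to Bray (\cite{Br}). It holds whenever $\kappa>0$ on every $\Sigma_r$, by the divergence theorem, since ${\rm div}\,\nu=\kappa$.

Conditions \eqref{asymptotics} include the usual Brown-Henneaux asymptotics (\cite{BH,CCQW}), for which $p=0$, and $a$ and $j$ are the aspects of mass and angular momentum. Put
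$$\mu^\pm=a+p^2\pm(j-2p').$$
The means of $\mu^\pm$ are the energy plus and minus the angular momentum. The asymptotic symmetries act on each $\mu^\pm$ through an orientation-preserving diffeomorphism $f$ of $\mathbb{S}^1$, by $\mu\mapsto f'^2\,\mu\circ f-2S(f)$, where $S$ is the Schwarzian derivative. As in the asymptotically flat case, the \emph{mass} $M$ is the infimum of the energy over all asymptotic frames (cf. \cite{CCQW,CW}):
$$M=\frac{\mathfrak{m}(\mu^+)+\mathfrak{m}(\mu^-)}{2},\qquad \mathfrak{m}(\mu)=\inf_f\frac1{2\pi}\int_0^{2\pi}\left(f'^2\,\mu\circ f-2S(f)\right)d\varphi.$$
Thus the hyperbolic plane has mass $-1$, and the BTZ black holes have positive mass.

\begin{defn}
The \emph{Bartnik mass} $\mB(\B)$ is the infimum of $M$ over the admissible extensions of $\B$. The \emph{time-symmetric Bartnik mass} $\mB^0(L,\kappa)$ is the infimum of $M$ over the time-symmetric admissible extensions of $(L,\kappa,0,0)$.
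\end{defn}

\begin{remark}
If $k=0$, every $f$ is induced by a change of the asymptotic coordinates (\cite{CW}), so it makes no difference whether one minimizes the mass or the energy. Hence $\mB^0+1$ is the outer-minimizing mass of \cite{HWX}, taken over extensions diffeomorphic to the exterior of a disc.
\end{remark}

\subsection{Period Maps and Hill's Equation}

Let $G$ be the universal cover of ${\rm PSL}(2,\R)$. We regard it as the group of increasing diffeomorphisms of $\R$ which commute with $x\mapsto x+2\pi$ and act on $\cot(x/2)$ by M\"obius transformations. An equation $\vartheta'=c_0+c_1\cos\vartheta+c_2\sin\vartheta$ with periodic coefficients has a \emph{period map} $\Pi\in G$, which sends the initial value of a solution to its value one period later.

The \emph{translation number} $\theta(\Pi)=\lim_{n\to\infty}\Pi^n(x)/n$ is continuous, invariant under conjugation, and monotone in $\Pi$. For an integer $n$, it equals $2\pi n$ if and only if $\Pi(x)=x+2\pi n$ for some $x$. If $\theta(\Pi)\notin2\pi\mathbb{Z}$, then $\Pi$ is conjugate to a translation. If $\theta(\Pi)=0$, we put $\ell(\Pi)=|\log\Pi'(x)|$, where $x$ is any fixed point. This is a continuous function of the trace. For $\theta(\Pi)\ge0$ we define
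$$m(\Pi)=\begin{cases}(\ell(\Pi)/2\pi)^2&\text{if }\theta(\Pi)=0,\\ -(\theta(\Pi)/2\pi)^2&\text{if }\theta(\Pi)>0\text{ and }\Pi(x)\le x+2\pi\text{ for all }x,\\ -\infty&\text{otherwise.}\end{cases}$$
Note that $m(\Pi)\ge-1$ whenever it is finite.

Given a $2\pi$-periodic function $\mu$, Hill's equation $y''=\mu y/4$ is equivalent to the Riccati equation
\begin{equation}\label{Riccati}
z'=\mu/4-z^2,\qquad z=y'/y.
\end{equation}
Writing $z=\cot(\vartheta/2)$, we obtain a period map $\Pi_\mu$ with $\theta(\Pi_\mu)\ge0$. In this notation, the known behavior of the energy on the coadjoint orbits of the Virasoro group (\cite{BFP,W1}, see also \cite{CW}) is the following.

\begin{prop}[\cite{BFP}]\label{Hill}
For every smooth $2\pi$-periodic function $\mu$, we have $\mathfrak{m}(\mu)=m(\Pi_\mu)$.
\end{prop}

\section{Monodromy of Closed Spacelike Curves}

In this section we will introduce the monodromies of a curve, prove that they are monotone (Subsection 3.1), and compute their limits at infinity (Subsection 3.2).

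To the Bartnik data $\B$ we associate the two linear systems
\begin{equation}\label{linear}
F_\pm'=\frac12\begin{pmatrix}\alpha\pm1&-\kappa-\tau\\ \kappa-\tau&-(\alpha\pm1)\end{pmatrix}F_\pm,\qquad F_\pm(0)={\rm Id}.
\end{equation}
They describe parallel transport for the two $\SL$-connections of anti-de Sitter gravity (\cite{AT,W2}). If $\vartheta/2$ is the polar angle of a solution vector, then
\begin{equation}\label{angle}
\vartheta'=\kappa-\tau\cos\vartheta-(\alpha\pm1)\sin\vartheta.
\end{equation}

\begin{defn}
The period maps $\Pi^\pm$ of \eqref{angle} are the \emph{monodromies} of $\B$. For untrapped data, we put $m^\pm=m(\Pi^\pm)$.
\end{defn}

For untrapped data we have $\vartheta'>0$ when $\vartheta=0$, so that $\theta(\Pi^\pm)\ge0$ and $m^\pm$ are defined. When $m^\pm$ is finite, it is the unique solution in $[-1,\infty)$ of
\begin{equation}\label{trace}
2\cosh\big(\pi\sqrt{m^\pm}\big)=\tr F_\pm(L).
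\end{equation}
The substitution $\vartheta\mapsto\vartheta+\pi$ exchanges the two signs in \eqref{angle} and replaces $(\tau,\alpha)$ with $(-\tau,-\alpha)$. In particular, $m^+=m^-$ if $\tau=\alpha=0$.

\begin{ex}\label{BTZ}
Consider the standard slice of the BTZ black hole with mass $M_0$ and angular momentum $J_0$, $|J_0|<M_0$. A round circle of length $2\pi R_0$ outside the horizon has constant data
$$\tau=0,\qquad \alpha=\frac{J_0}{2R_0^2},\qquad \kappa^2=1-\frac{M_0}{R_0^2}+\alpha^2.$$
Hence $m^\pm=R_0^2\left((1\pm\alpha)^2-\kappa^2\right)=M_0\pm J_0$. The stationary Killing field is timelike precisely where $R_0^2>M_0$. The rest of the exterior is the ergoregion.
\end{ex}

\subsection{Monotonicity}

For vanishing cosmological constant, it was observed in \cite{CFGO,MeS} that the dominant energy condition makes the holonomy of a widening loop monotone. We need the following anti-de Sitter version, together with its case of equality.

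\begin{prop}\label{monotone}
Consider initial data on $[r_0,r_1]\times\mathbb{S}^1$ which satisfy the dominant energy condition, and let $\Pi_r^\pm$ be the monodromies of $\Sigma_r$. Then $\Pi^\pm_{r_1}$ is conjugate in $G$ to a map $H^\pm\le\Pi_{r_0}^\pm$. If the data are vacuum, then $H^\pm=\Pi_{r_0}^\pm$. Conversely, if for each sign $H^\pm$ and $\Pi^\pm_{r_0}$ agree at some point, then the data are vacuum.
\end{prop}

\begin{proof}
Let $\omega^1,\omega^2$ be the coframe dual to $T,\nu$. The area form is $dA=\omega^2\wedge\omega^1=v\,dr\wedge d\varphi$, with $v>0$. Put $w=g(\nabla\nu,T)$, $k^1=k(T,\cdot)$ and $k^2=k(\nu,\cdot)$. The structure equations and the definition of $J$ give
\begin{gather*}
d\omega^1=-w\wedge\omega^2,\qquad d\omega^2=w\wedge\omega^1,\qquad dw=-K\,dA,\\
dk^1+w\wedge k^2=-J(\nu)\,dA,\qquad dk^2-w\wedge k^1=J(T)\,dA.
\end{gather*}
Therefore the forms $P=k^2\pm\omega^1$ and $Q=k^1\mp\omega^2$ satisfy
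$$dP-w\wedge Q=J(T)\,dA,\qquad dQ+w\wedge P=-J(\nu)\,dA,\qquad P\wedge Q-dw=\rho\,dA.$$
Introduce a real variable $\vartheta$ and the $1$-form
$$\eta^\pm=d\vartheta-w+\sin\vartheta\,P+\cos\vartheta\,Q.$$
Along each $\Sigma_r$, the equation $\eta^\pm=0$ is \eqref{angle}. Differentiating, we find
\begin{equation}\label{curvature}
d\eta^\pm=\eta^\pm\wedge(\cos\vartheta\,P-\sin\vartheta\,Q)+e\,dA,
\end{equation}
where $e=\rho+J(T)\sin\vartheta-J(\nu)\cos\vartheta\ge0$.

Fix a sign and omit it. Let $U_r\in G$ be the map obtained by solving $\eta=0$ along the segment $\varphi=0$ from $r_0$ to $r$, and put $H_r=U_r^{-1}\Pi_rU_r$. Given $x\in\R$, define $\vartheta(r,\varphi)$ on $[r_0,r_1]\times[0,2\pi]$ by solving $\eta=0$ along $\Sigma_r$ with $\vartheta(r,0)=U_r(x)$. On the graph of this function we have $\eta=u\,dr$, with $u(r,0)=0$. Since $\vartheta(r,2\pi)=U_r(H_r(x))$,
$$u(r,2\pi)=U_r'(H_r(x))\,\partial_rH_r(x).$$
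Equation \eqref{curvature} becomes $\partial_\varphi u=-cu-ev$, for a smooth function $c$. It follows that $\partial_rH_r(x)\le0$, with equality if and only if $e(r,\cdot)\equiv0$, in which case also $u(r,\cdot)\equiv0$. Taking $H=H_{r_1}$ proves the first two assertions.

Under the last hypothesis we obtain two functions $\vartheta^\pm$ on whose graphs $e$ and $\eta^\pm$ vanish. Suppose that $\rho>0$ on an open set. There, $e=0$ and $|J|\le\rho$ force $(J(T),J(\nu))=\rho\,(-\sin\vartheta^\pm,\cos\vartheta^\pm)$, so that $\vartheta^+\equiv\vartheta^-$ modulo $2\pi$. But then $0=\eta^+-\eta^-=2(\sin\vartheta^+\omega^1-\cos\vartheta^+\omega^2)$, which is impossible.
\end{proof}

\begin{remark}
If untrapped data bound a disc satisfying the dominant energy condition, then $m^\pm\ge-1$. Indeed, use coordinates which are geodesic polar near an interior point. The forms $\eta^\pm$ extend to $r=0$, where the period maps are $x\mapsto x+2\pi$, and the proof above applies.
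\end{remark}

\subsection{The Limit at Infinity}

\begin{prop}\label{limit}
In every extension, suitable conjugates of $\Pi_r^\pm$ converge in $G$ to $\Pi_{\mu^\pm}$ as $r\to\infty$.
\end{prop}

\begin{proof}
By the symmetry between the signs, it suffices to take the upper one. On $\Sigma_r$, put
\begin{equation}\label{xi}
\xi=R\tan\left(\frac\vartheta2-\frac\pi4\right).
\end{equation}
Then \eqref{angle} becomes
\begin{equation}\label{xiequation}
\partial_\varphi\xi=\frac{hR}{2}(\kappa-1-\alpha)+h\tau\,\xi+\frac{h}{2R}(\kappa+1+\alpha)\,\xi^2.
\end{equation}
By \eqref{asymptotics}, the coefficients converge uniformly to those of $\xi'=-(a+j)/4+p\,\xi+\xi^2$. In the variable $z=-\xi-p/2$, this is \eqref{Riccati} with $\mu=\mu^+$. If $z=\cot(\widehat\vartheta/2)$, the substitution $\vartheta\mapsto\widehat\vartheta$ is an element of $G$ which depends periodically on $\varphi$, because $z=\infty$ always corresponds to $\vartheta\equiv-\pi/2$. Hence it conjugates the period maps, and the result follows from the continuous dependence of solutions on the coefficients.
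\end{proof}

\section{Vacuum Extensions}

In this section we will construct a vacuum extension of arbitrary untrapped data (Subsection 4.1) and show that it is a minimizer if $m^\pm\le0$ (Subsection 4.2).

\subsection{Construction}

Let $s$ be the arc length of $\Sigma_0$, and consider initial data of the form
\begin{equation}\label{gauge}
g=dr^2+h^2ds^2,\qquad k=\tau h^2ds^2+2\alpha h\,dr\,ds,
\end{equation}
where $h$ is now taken relative to $s$. Then $\kappa=\partial_rh/h$ and
\begin{equation}\label{constraints}
\partial_r^2h=h(1-\alpha^2-\rho),\qquad \partial_r(h^2\alpha)=h^2J(T),\qquad \partial_r(h\tau)=\partial_s\alpha-hJ(\nu).
\end{equation}
The vacuum solution with Bartnik data $(L,\kappa_0,\tau_0,\alpha_0)$ at $r=0$ is
\begin{equation}\label{solution}
\begin{gathered}
h^2=(\cosh r+\kappa_0\sinh r)^2-\alpha_0^2\sinh^2r,\\
\alpha=\frac{\alpha_0}{h^2},\qquad h\tau=\tau_0+\int_0^r\partial_s\alpha\,dr.
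\end{gathered}
\end{equation}

\begin{prop}\label{vacuum}
All untrapped Bartnik data have an admissible vacuum extension of mass $(m^++m^-)/2$. If $\alpha_0^2<1+\kappa_0^2$, then \eqref{solution} is such an extension.
\end{prop}

\begin{proof}
Assume first that $\alpha_0^2<1+\kappa_0^2$. Then
$$\partial_r(h^2)=(1+\kappa_0^2-\alpha_0^2)\sinh2r+2\kappa_0\cosh2r>0,$$
so the solution exists for all $r\ge0$ and has $\kappa>0$. Write $h^2=Ae^{2r}+B+Ce^{-2r}$, where $A=((1+\kappa_0)^2-\alpha_0^2)/4>0$. Conditions \eqref{asymptotics} hold with
\begin{equation}\label{coordinates}
R=c\,e^r,\qquad d\varphi=\frac{\sqrt A}{c}\,ds,\qquad c=\frac1{2\pi}\int_0^L\sqrt A\,ds,\qquad a=\frac{2c^2B}{A}.
\end{equation}
In the variable \eqref{xi}, the equation $\eta^+=0$ along a radial line reads $\partial_r\xi=\alpha\xi$. As $\alpha$ is integrable in $r$, the conjugations in Propositions \ref{monotone} and \ref{limit} have a convergent product. Thus $\Pi_{\mu^+}$ is conjugate to $\Pi^+$, and likewise for the other sign. Proposition \ref{Hill} gives the value of the mass.

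In general, \eqref{solution} is defined for small $r$. By the Gauss and Codazzi equations, it is induced on a spacelike surface in a spacetime of constant curvature $-1$. Let $n$ be the future unit normal along $\Sigma_0$, and put $\nu_\beta=\cosh\beta\,\nu+\sinh\beta\,n$. For constant $\beta$, the surface ruled by the geodesics $r\mapsto\exp(r\nu_\beta)$ has the form \eqref{gauge}. Its data at $r=0$ have the same $\alpha_0$, while $\kappa_0$ is replaced with $\kappa_0\cosh\beta+\tau_0\sinh\beta$. Since $\kappa_0>|\tau_0|$, we can fix $\beta_0$ so large that the first case applies to these data.

Choose a function $\beta(r)\in[0,\beta_0]$ which vanishes near $0$, equals $\beta_0$ for $r\ge\epsilon$, and satisfies $|r\beta'|\le1/2$. This is possible for every $\epsilon>0$. For small $\epsilon$, the surface $\exp(r\nu_{\beta(r)})$, $0\le r\le2\epsilon$, is spacelike, since its metric is $(1-r^2\beta'^2)dr^2+ds^2+O(\epsilon)$. Its coordinate circles are $C^2$-close to $\Sigma_0$ and their normals are close to bounded boosts of $\nu$, so they have $\kappa>0$. We continue this surface by the solution \eqref{solution} which corresponds to $\beta_0$. The result is an admissible vacuum extension of the given data. Its mass is as stated, because the monodromies of all the circles are conjugate by Proposition \ref{monotone}.
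\end{proof}

\subsection{Below the Black Hole Threshold}

\begin{thm}\label{below}
Let $\B$ be untrapped Bartnik data with $m^+\le0$ and $m^-\le0$. Then every extension of $\B$, admissible or not, has mass at least $(m^++m^-)/2$. Consequently,
$$\mB(\B)=\frac{m^++m^-}{2},$$
and the infimum is attained by a vacuum extension. If $-1\le m^\pm<0$, then every extension with this mass is vacuum.
\end{thm}

\begin{proof}
By Proposition \ref{vacuum}, we only have to prove the lower bound and its case of equality, and we may assume that $m^\pm$ are finite. The conditions $\Pi(x)\le x+2\pi$ for all $x$, and $\theta(\Pi)\le\theta(\Pi^\pm)$, are closed and invariant under conjugation. By Propositions \ref{monotone} and \ref{limit}, they hold for every $\Pi^\pm_r$ and for $\Pi_{\mu^\pm}$. Proposition \ref{Hill} now gives
$$\mathfrak{m}(\mu^\pm)=m(\Pi_{\mu^\pm})\ge-\left(\frac{\theta(\Pi^\pm)}{2\pi}\right)^2=m^\pm.$$

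Suppose that $-1\le m^\pm<0$ and that equality holds for both signs. Then the nonincreasing functions $\theta(\Pi_r^\pm)$ are constant, with values in $(0,2\pi]$. Fix $r$, and let $H^\pm\le\Pi^\pm$ be given by Proposition \ref{monotone} on $[0,r]\times\mathbb{S}^1$. If $\theta(\Pi^\pm)<2\pi$, then $\Pi^\pm$ is conjugate to a translation, so $H^\pm<\Pi^\pm$ everywhere would imply $\theta(H^\pm)<\theta(\Pi^\pm)$. If $\theta(\Pi^\pm)=2\pi$, there is a point where $H^\pm(x)=x+2\pi\ge\Pi^\pm(x)$. In both cases $H^\pm$ and $\Pi^\pm$ agree somewhere. Hence the data are vacuum.
\end{proof}

\begin{remark}
If $-1<m^\pm<0$, the minimizers are also stationary. A vacuum extension develops into the anti-de Sitter space $\SL$, equivariantly with respect to an isometry $Z\mapsto A_+ZA_-^{-1}$ whose factors are the holonomies of the two connections (\cite{W2}). Here they are elliptic. If $E$ generates the elliptic one-parameter subgroup through $A_+$, the Killing field $Z\mapsto EZ$ is invariant and everywhere timelike.
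\end{remark}

\section{Static Minimizers}

When $m^\pm>0$ the translation numbers vanish, and the order on $G$ does not control $\ell$. In this section we will show that, in the time-symmetric case, the outer-minimizing condition supplies this control (Subsection 5.1), and we will deduce the main theorem (Subsection 5.2).

\subsection{A Comparison of Monodromies}

Let $k=0$. Both monodromies of a curve are conjugate to the period map $\Pi$ of
\begin{equation}\label{bicycle}
\vartheta'=\kappa-\sin\vartheta,
\end{equation}
which is also known as the bicycle equation (\cite{FLT}). We write $\theta$, $\ell$ and $m$ for the invariants of $\Pi$. For a curve in the hyperbolic plane, the solutions of \eqref{bicycle} are the angles, measured from $T$ towards $\nu$, of the gradients of the Busemann functions.

Suppose that $\kappa>0$ and $\theta=0$, so that \eqref{bicycle} has periodic solutions. They cannot meet $\pi\mathbb{Z}$, where $\vartheta'>0$, and they satisfy $\oint\sin\vartheta=\oint\kappa>0$. Hence their values lie in $(0,\pi)$ modulo $2\pi$. Let $\Theta$ be the least periodic solution with values in $(0,\pi)$. The period map based at any point $s_0$ satisfies $\Pi(0)>0$, and so
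\begin{equation}\label{least}
\Pi(x)>x\qquad\text{for }0\le x<\Theta(s_0).
\end{equation}
In particular, $\Pi'(\Theta(s_0))=\exp(-\oint\cos\Theta)\le1$. Thus
\begin{equation}\label{length}
\ell=\oint\cos\Theta\,ds.
\end{equation}

The proof of the next result transports a Busemann function from one curve to the other, using the standard upper barrier technique of comparison geometry.

\begin{prop}\label{comparison}
Let $Y$ be a compact annulus with $K\ge-1$, inner boundary $\gamma$ and outer boundary $\Gamma$. Assume that both curves have $\kappa>0$ with respect to the normal directed from $\gamma$ towards $\Gamma$, that no essential simple closed curve in $Y$ is shorter than $\gamma$, and that $\theta(\gamma)=0$. Then $\theta(\Gamma)=0$ and
$$\ell(\Gamma)\ge\ell(\gamma).$$
If equality holds, then $K\equiv-1$ on $Y$.
\end{prop}

\begin{proof}
By Proposition \ref{monotone}, $0\le\theta(\Gamma)\le\theta(\gamma)=0$. Lift the boundary curves, parameterized by arc length, to the universal cover of $Y$, and let $d$ be its intrinsic distance.

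\emph{Step 1.} We claim that $d(\gamma(s),\gamma(s'))=|s-s'|$. Otherwise, inserting a shortcut in an iterate of $\gamma$ gives a closed curve in $Y$ with winding number $N\ge1$ and length less than $N|\gamma|$. Perturb it to have only transversal double points, and resolve these according to the orientation. We obtain simple closed curves with total length less than $N|\gamma|$. Their winding numbers are $0$ or $\pm1$ and add up to $N$, so at least $N$ of them are essential. This contradicts the hypothesis.

\emph{Step 2.} Define
$$b_0(s)=\int_0^s\cos\Theta_\gamma,\qquad b(\sigma)=\min_{s\in\R}\left\{b_0(s)+d(\gamma(s),\Gamma(\sigma))\right\}.$$
Since $\max|b_0'|<1$, Step 1 shows that the minimum exists and that the minimizing values of $s$ are bounded when $\sigma$ is. The function $b$ is Lipschitz and, by \eqref{length},
\begin{equation}\label{period}
b(\sigma+|\Gamma|)=b(\sigma)+\ell(\gamma).
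\end{equation}
Let $c$ be a path of unit speed and length $D$, from $\gamma(s)$ to $\Gamma(\sigma)$, which realizes $b(\sigma)$. It does not meet $\gamma$ again, since a later point of contact would give a smaller value. As $\Gamma$ is strictly convex, $c$ meets $\Gamma$ only at its end, and transversally. So $c$ is a geodesic, and $c'(D)=\cos\vartheta\,T+\sin\vartheta\,\nu$ with $\vartheta\in(0,\pi)$. By the first variation formula, the corresponding angle at the initial point is $\vartheta_0=\Theta_\gamma(s)\in(0,\pi)$. The set of these paths is compact modulo deck transformations, so the angles $\vartheta$ stay in a compact subset of $(0,\pi)$.

\emph{Step 3.} Put $y(t)=e^{t-D}\sin\vartheta$ and $\lambda=y(0)/\sin\vartheta_0$. Take a variation $c_\epsilon$ of $c$, from $\gamma(s+\lambda\epsilon)$ to $\Gamma(\sigma+\epsilon)$, whose variation field has normal component $y$. The smooth function $\psi(\epsilon)=b_0(s+\lambda\epsilon)+|c_\epsilon|$ satisfies
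$$\psi(\epsilon)\ge b(\sigma+\epsilon),\qquad \psi(0)=b(\sigma),\qquad \psi'(0)=\cos\vartheta.$$
By \eqref{bicycle}, $b_0''(s)=\sin^2\vartheta_0-\kappa_\gamma\sin\vartheta_0$. The second variation formula then gives
\begin{equation}\label{second}
\begin{aligned}
\psi''(0)&=\lambda^2b_0''(s)+\lambda^2\kappa_\gamma\sin\vartheta_0-\kappa_\Gamma\sin\vartheta+\int_0^D(y'^2-Ky^2)\,dt\\
&=\sin^2\vartheta-\kappa_\Gamma\sin\vartheta-\int_0^D(K+1)y^2\,dt.
\end{aligned}
\end{equation}

\emph{Step 4.} Since $\psi''(0)\le1$ at every $\sigma$, the function $b(\sigma)-\sigma^2/2$ is concave. Thus $b'$ has locally bounded variation, and the singular part of $b''$ is nonpositive. At almost every point $b$ is twice differentiable, with $b'=\cos\vartheta$ and $b''\le\psi''(0)$. Therefore the periodic function $\vartheta=\arccos b'$, taken right-continuous, satisfies
$$d\vartheta\ge(\kappa_\Gamma-\sin\vartheta)\,d\sigma$$
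as measures. Fix $\sigma_0$. By Gronwall's inequality, for $\sigma\ge\sigma_0$ the function $\vartheta$ lies above the solution of \eqref{bicycle} which has the same value at $\sigma_0$. Hence the period map of $\Gamma$ based at $\sigma_0$ satisfies $\Pi(\vartheta(\sigma_0))\le\vartheta(\sigma_0)$. By \eqref{least}, we conclude that $\Theta_\Gamma\le\vartheta<\pi$ everywhere. From \eqref{period} and \eqref{length},
$$\ell(\gamma)=\oint_\Gamma\cos\vartheta\,d\sigma\le\oint_\Gamma\cos\Theta_\Gamma\,d\sigma=\ell(\Gamma).$$

\emph{Step 5.} If equality holds, then $b$ is smooth and $b'=\cos\Theta_\Gamma$. Every path realizing $b(\sigma)$ then arrives with angle $\Theta_\Gamma(\sigma)$, so it is unique. Since
$$\sin^2\Theta_\Gamma-\kappa_\Gamma\sin\Theta_\Gamma=b''(\sigma)\le\psi''(0),$$
formula \eqref{second} shows that $K=-1$ along it. These geodesics depend continuously on $\sigma$ and define a homotopy from $\Gamma$ to a loop in $\gamma$. Such a homotopy covers $Y$, and hence $K\equiv-1$.
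\end{proof}

\subsection{The Time-Symmetric Bartnik Mass}

Recall that a metric with $K\equiv-1$ is \emph{static} if there is a positive function $V$ with ${\rm Hess}\,V=Vg$.

\begin{thm}\label{static}
Let $\kappa$ be a positive $L$-periodic function, and let $m=m(\Pi)$, where $\Pi$ is the period map of \eqref{bicycle}. Then
$$\mB^0(L,\kappa)=m.$$
If $m$ is finite, it is given by \eqref{trace}, and the unique minimizer, up to isometry, is the static vacuum extension
\begin{equation}\label{minimizer}
g=dr^2+\left(\cosh r+\kappa(s)\sinh r\right)^2ds^2,\qquad r\ge0.
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{vacuum}, \eqref{minimizer} is an admissible extension of mass $m$. We may thus assume that $m$ is finite. Consider any time-symmetric admissible extension, of mass $M$. We claim that $M\ge m$, with equality only if $K\equiv-1$.

For $m<0$, this is Theorem \ref{below}. If $m\ge0$, then $\theta(\Sigma_0)=0$. By \eqref{asymptotics}, there is $r_0>0$ such that $\kappa>0$ on $\Sigma_r$ for $r\ge r_0$. Each of these circles is outer-minimizing. Proposition \ref{comparison} therefore applies both between $\Sigma_0$ and $\Sigma_r$, and between any two of these circles. It shows that $\theta(\Sigma_r)=0$, and that $\ell(\Sigma_r)$ is nondecreasing and at least $\ell(\Sigma_0)$, for $r\ge r_0$. By Propositions \ref{limit} and \ref{Hill},
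$$M=\lim_{r\to\infty}\left(\frac{\ell(\Sigma_r)}{2\pi}\right)^2\ge\left(\frac{\ell(\Sigma_0)}{2\pi}\right)^2=m.$$
Equality forces $\ell(\Sigma_r)=\ell(\Sigma_0)$ for all $r\ge r_0$, and then $K\equiv-1$. This proves the claim.

We next show that an extension with $K\equiv-1$ is isometric to \eqref{minimizer}. The normal exponential map of $\Sigma_0$ pulls the metric back to \eqref{minimizer}, so it has no focal points. If its injectivity radius were finite, two normal geodesics would meet head-on and form a simple geodesic arc orthogonal to $\Sigma_0$ at both ends. Together with an arc $I\subset\Sigma_0$, it would bound a disc $\Omega$. The Gauss-Bonnet formula would give $2\pi=-|\Omega|-\int_I\kappa\,ds+\pi$, which is impossible. By completeness, the normal exponential map is a diffeomorphism.

It remains to see that \eqref{minimizer} is static. Develop its universal cover into the hyperbolic plane $\mathbb{H}^2\subset\R^{2,1}$, equivariantly with respect to an isometry $A$. By the geometric meaning of \eqref{bicycle}, the action of $A^{-1}$ on the ideal circle is conjugate to the one induced by $\Pi$. Let $\zeta\ne0$ be a vector fixed by $A$. The function $V=\langle\,\cdot\,,\zeta\rangle$ descends to the extension and satisfies ${\rm Hess}\,V=Vg$, so it suffices to show that it has no zeros.

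If $m\le0$, then $A$ is not hyperbolic. We can take $\zeta$ causal, and $V$ has no zeros in $\mathbb{H}^2$. If $m>0$, then $V$ vanishes exactly on the axis of $A$. The endpoints of the axis correspond to periodic solutions of \eqref{bicycle}, whose values lie in $(0,\pi)$. Hence both endpoints, and so the whole axis, lie strictly on the inner side of every tangent geodesic of the developed curve. The outward normal rays therefore miss the axis.
\end{proof}

\begin{cor}\label{strict}
The mass $\mB^0(L,\kappa)$ is at most \eqref{HWX}, and the inequality is strict if $\kappa$ is not constant.
\end{cor}

\begin{proof}
For the extension \eqref{minimizer}, formulas \eqref{coordinates} give $\mu^\pm=a=4c^2(1-\kappa)/(1+\kappa)$. The mean of $a$ with respect to $\varphi$ is \eqref{HWX}, and $m=\mathfrak{m}(a)$ is at most this mean. In case of equality, $f={\rm id}$ attains the infimum which defines $\mathfrak{m}(a)$. The first variation gives $\int a\,v'd\varphi=0$ for all periodic functions $v$. Hence $a$ is constant, and so is $\kappa$.
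\end{proof}

\section{Rotating Black Holes}

In this section we will show that vacuum extensions need not minimize the mass when $m^\pm>0$ and time symmetry is dropped. This happens even for round circles on and outside of which the stationary Killing field is timelike. We first examine a family of data whose monodromies are those of two Hill's equations.

\begin{prop}\label{null}
Let $q$ be a nonconstant $L$-periodic function with $0<q<1/2$. Then the data $(L,q,0,q)$ satisfy $m^\pm>0$ and
$$\frac{m^++m^-}{2}<\left(\frac{L}{2\pi}\right)^2.$$
\end{prop}

\begin{proof}
Put $x=\tan(\vartheta/2-\pi/4)$. Equation \eqref{angle} becomes $2x'=\mp1+(2q\pm1)x^2$, and $z=\mp1/(2x)$ satisfies
$$z'=\frac{1\pm2q}{4}-z^2.$$
The right-hand side is positive at $z=0$ and negative at $z=1$. So there is a positive periodic solution $z$, which is not constant. Hence $\theta(\Pi^\pm)=0$ and $\ell(\Pi^\pm)=2\oint z\,ds>0$. By the Cauchy-Schwarz inequality,
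$$\ell(\Pi^\pm)^2<4L\oint z^2\,ds=L\oint(1\pm2q)\,ds.$$
Adding the two inequalities proves the result.
\end{proof}

\begin{thm}\label{rotating}
Consider a BTZ black hole with $0<|J_0|<M_0$. There is $\delta>0$ such that the Bartnik data $\B$ of every round circle with $M_0<R_0^2<M_0+\delta$ satisfy
$$\mB(\B)<M_0.$$
More precisely, $\B$ has an extension of mass less than $M_0$ which is foliated by untrapped circles, whereas every vacuum extension of $\B$ has mass $M_0$.
\end{thm}

\begin{proof}
By Example \ref{BTZ}, $m^\pm=M_0\pm J_0>0$. In a vacuum extension all the $\Pi_r^\pm$ are conjugate to $\Pi^\pm$, and $\theta$ and $\ell$ pass to the limit in Proposition \ref{limit}. Hence its mass is $M_0$.

Reversing $\varphi$ if necessary, assume that $J_0>0$, and put $\alpha_*=J_0/(2M_0)\in(0,1/2)$. Write $\B=(2\pi R_0,\kappa_0,0,\alpha_0)$. Then $\kappa_0>\alpha_0$, and both constants tend to $\alpha_*$ as $R_0^2$ decreases to $M_0$.

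We begin with an observation on the solution \eqref{solution} with initial data $(\kappa_1,\tau_1,\alpha_1)$ which are $C^1$-close to $(\alpha_*,0,\alpha_*)$. For it, $h\ge1$ and $|\alpha|<1$, so $\partial_r^2h>0$ and $h\kappa\ge\kappa_1$. Moreover, $|\partial_s\alpha|\le Ce^{-2r}(|\kappa_1'|+|\alpha_1'|)$, where $C$ depends only on $\alpha_*$. Thus $h\tau$ is uniformly small, and all the circles are untrapped.

Fix a nonconstant function $q$ of the angle, with $0<q<\alpha_*$, so $C^1$-close to $\alpha_*$ that this observation applies near $(q,0,q)$. By Proposition \ref{null} and continuity, there is $\delta>0$ such that, for $M_0<R_0^2<M_0+\delta$, we have $\alpha_0>q$, and the data $\B'=(2\pi R_0,q,0,q)$ satisfy $(m^++m^-)/2<M_0$.

Let $\chi_\epsilon(r)\ge0$ be a smooth function with support in $(0,\epsilon)$ and integral one. Solve \eqref{constraints} with initial data $\B$ and
$$h\rho=\chi_\epsilon\,(\kappa_0-q),\qquad hJ(T)=-\chi_\epsilon\,(\alpha_0-q),\qquad J(\nu)=0.$$
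The dominant energy condition holds because $\kappa_0>\alpha_0>q$. The first two equations of \eqref{constraints} are ordinary differential equations for $h$ and $\alpha$, with $s$ as a parameter, and the third gives $\tau$ by integration. Put $t(r)=\int_0^r\chi_\epsilon$. On $[0,\epsilon]$ we have
$$h=1+O(\epsilon),\qquad \tau=O(\epsilon),\qquad (\kappa,\alpha)=(1-t)(\kappa_0,\alpha_0)+t\,(q,q)+O(\epsilon),$$
and these estimates can be differentiated in $s$. So, for small $\epsilon$, the circles with $r\le\epsilon$ are untrapped, and the data of $\Sigma_\epsilon$ converge smoothly to $\B'$ as $\epsilon\to0$.

For $r\ge\epsilon$, the solution is the vacuum extension \eqref{solution} of the data of $\Sigma_\epsilon$. By the observation above, its circles are untrapped too. We have obtained a smooth extension of $\B$ with $\kappa>|\tau|$ everywhere, which is therefore admissible. By Proposition \ref{vacuum}, its mass is the value of $(m^++m^-)/2$ at $\Sigma_\epsilon$. This converges to the value at $\B'$, so it is less than $M_0$ for small $\epsilon$.
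\end{proof}

\section{Discussion}

We have seen that, in $2+1$ dimensions, Bartnik's static minimization conjecture holds for all data with $\kappa>0$ and finite mass. The stationary conjecture holds below the black hole threshold and is false in general. The arguments depend on the dimension, and they say nothing about the original conjectures in $3+1$ dimensions.

Two questions are left open. First, admissibility is sometimes defined by excluding closed geodesics which enclose the boundary (\cite{HWX}). The metric \eqref{minimizer} has none, since it is foliated by strictly convex circles. So Theorem \ref{below} gives the same mass for this definition when $m\le0$. For $m>0$, our proof uses the outer-minimizing condition in an essential way.

Second, we have not determined $\mB(\B)$ when $m^+$ or $m^-$ is positive and extensions with $k\ne0$ are allowed. In view of Theorem \ref{rotating}, it would be interesting to know whether the infimum is always approached by thin layers of matter at the boundary.

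\end{document}
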